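\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\nor[2]{\left\|#1\right\|_{#2}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypo}{Assumption}

\title{A short proof of global controllability for the nonlinear Schr\"odinger equation on some compact manifolds of dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.~Laurent's theorem on exact controllability in large time, on bounded sets of $H^1$, for the defocusing cubic Schr\"odinger equation on a compact manifold of dimension $3$. The hypotheses and the conclusion are unchanged. The proof needs no damped equation and no microlocal defect measure. The change of energy caused by a smooth control is a weakly continuous function of the initial state. Hence finitely many fixed controls suffice to lower the energy until the $L^2$ norm is small, and a contraction argument then brings the state to $0$. Geometric control enters through a single resolvent estimate.
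\end{abstract}

{\bf Key words.} Controllability, Nonlinear Schr\"odinger equation, Resolvent estimate, Bourgain spaces

\vspace{0.2cm}{\bf AMS subject classifications.} 93B05, 93D15, 35Q55

\tableofcontents

\section*{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $3$ without boundary, and let $\omega\subset M$ be open. This article concerns the control system
\begin{equation}
\label{nls}
\left\lbrace
\begin{array}{rcl}
i\partial_t u+\Delta u&=&|u|^2u+g\quad\textnormal{on}\quad[0,T]\times M\\
u(0)&=&u_0\in H^1(M),
\end{array}
\right.
\end{equation}
in which $g$ acts only on $\omega$. For $g=0$, the flow preserves the energy
$$E(u)=\frac12\int_M|\nabla u|^2+\frac14\int_M|u|^4 .$$
A subset of $H^1$ is bounded exactly when $E$ is bounded on it.

The linear equation was controlled by G.~Lebeau \cite{Lebeau}, and the nonlinear one on surfaces by B.~Dehman, P.~G\'erard and G.~Lebeau \cite{DGL}. In dimension $3$, C.~Laurent obtained the following result \cite[Theorem 0.1]{Laurent}, which we prove again here. The three assumptions are stated just after it, and the Bourgain space $X^{1,b}_T$ is defined in Section \ref{secXsb}.

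\begin{theorem}
\label{main}
Suppose that Assumptions \ref{gcc}, \ref{ucp} and \ref{bil} hold, and let $R_0>0$. Then there are $T>0$ and $C>0$ with the following property. Whenever $\nor{u_0}{H^1}\leq R_0$ and $\nor{u_1}{H^1}\leq R_0$, one can find $g\in C([0,T],H^1)$, supported in $[0,T]\times\overline\omega$ and with $\nor{g}{L^\infty([0,T],H^1)}\leq C$, for which the unique solution $u\in X^{1,b}_T$ of \eqref{nls} satisfies $u(T)=u_1$.
\end{theorem}

The first two assumptions bear on $\omega$.

\begin{hypo}[Geometric control]
\label{gcc}
For some $T_0>0$, each geodesic segment of length $T_0$ meets $\omega$.
\end{hypo}

\begin{hypo}[Unique continuation]
\label{ucp}
Let $T>0$ and $v,b_1,b_2\in C^\infty([0,T]\times M)$. If $i\partial_tv+\Delta v+b_1v+b_2\overline v=0$ and $v$ vanishes on $[0,T]\times\omega$, then $v=0$.
\end{hypo}

The third one bears only on $M$. We write $\Lambda=(1-\Delta)^{1/2}$.

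\begin{hypo}[Bilinear estimate]
\label{bil}
There are $s_0\in[0,1[$ and $C>0$ such that, if $N_j\geq1$ and $f_j=\mathbf 1_{[N_j,2N_j[}(\Lambda)f_j$ for $j=1,2$, then
$$\nor{e^{it\Delta}f_1\,e^{it\Delta}f_2}{L^2([0,1]\times M)}\leq C\min(N_1,N_2)^{s_0}\nor{f_1}{L^2}\nor{f_2}{L^2}.$$
\end{hypo}

By translation in time, $[0,1]$ may be replaced by any bounded interval. Assumption \ref{bil} was proved on $\mathbb T^3$ by J.~Bourgain \cite{Bourgain}, and on $S^3$ and $S^2\times S^1$ by N.~Burq, P.~G\'erard and N.~Tzvetkov \cite{BGT3}. Suitable sets $\omega$ on these manifolds are given in \cite{Laurent}.

The proof in \cite{Laurent} follows the scheme of \cite{DGL} and first establishes exponential decay for a damped equation. This requires the Cauchy theory of that equation, the action of pseudodifferential operators on Bourgain spaces, propagation of compactness by microlocal defect measures, microlocal propagation of regularity, and a nonlinear observability inequality. A second proof in \cite{Laurent} controls the linearized equation, with rough potentials, along large trajectories. It needs a stronger form of Assumption \ref{ucp}. Among later works, C.~Loyola \cite{Loyola} removed Assumption \ref{ucp} on the manifolds above, by combining the stabilization theorem of \cite{Laurent} with a new theorem on propagation of analyticity. K.~Le~Balc'h and J.~Martin \cite{LBM} obtained uniform stabilization on tori for suitable damping regions. J.~Niu and S.~Xiang \cite{NX} proved global controllability in small time on the circle.

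Our proof has two steps, and neither requires strong compactness in $H^1$.

The first step makes the $L^2$ norm small while the energy decreases. For a control $g\in C_0^\infty(]0,1[\times\omega)$, one has
\begin{equation}
\label{work}
E(u(1))-E(u_0)=\Re\int_0^1\!\!\int_M\partial_tg\;\overline u .
\end{equation}
The energy is not weakly continuous on $H^1$, but the right-hand side of \eqref{work} is weakly continuous in $u_0$. By unique continuation, it can be made negative for each $u_0\neq0$. The set $\{E\leq E_0,\ \nor{\cdot}{L^2}\geq\delta\}$ is weakly compact, so finitely many controls remove a fixed amount of energy from all its points. We therefore leave this set in bounded time.

The second step brings to $0$ a state which is small in $L^2$ and merely bounded in $H^1$. The linearly controlled trajectory is then small in a lower norm, simply because a compact operator sends weakly convergent sequences to convergent ones. This is enough to treat the cubic term as a perturbation.

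Each step needs one linear fact: propagation of regularity for the first, observability for the second. Both follow from one resolvent estimate by the Plancherel theorem in time.

Several ideas are borrowed. V.~Nersesyan \cite{Nersesyan} lowered a Lyapunov function by small open-loop controls, and concluded by weak compactness, to get approximate controllability for the linear equation with bilinear control. Local control with smallness only in a weak norm appears in B.~Dehman and G.~Lebeau \cite{DL} and in \cite[Theorem 0.3]{Laurent}, where it rests on regularity properties of the HUM operator. That a subcritical nonlinearity is negligible along weakly null sequences goes back to P.~G\'erard \cite{Gerard}. The passage from resolvent estimates to observability is that of N.~Burq and M.~Zworski \cite{BZ} and L.~Miller \cite{Miller}. Once regularity has been propagated, Corollary \ref{rigid} is deduced as in \cite{DGL,Laurent}. Our contribution is the use of \eqref{work} in place of stabilization, the short proofs of Propositions \ref{propag} and \ref{local}, and the way the steps fit together.

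No result of \cite{Laurent} is used. We take for granted the linear facts listed in Section \ref{secXsb}, the symbolic calculus and G{\aa}rding's inequality, elliptic regularity, and unique continuation for eigenfunctions. The trilinear estimate is known, but we derive it from Assumption \ref{bil} in Appendix \ref{apptri}. Appendix \ref{appstab} is not needed for Theorem \ref{main}. It shows that the stabilization theorem of \cite{Laurent} follows from the same tools.

\bigskip

Throughout, $s\in\,]s_0,1[$ is fixed, $b'<1/2$ is given by Lemma \ref{tri}, and $b$ is any number with $1/2<b<1-b'$, as in \cite{Laurent}. We set $L=i\partial_t+\Delta$, $F(u)=|u|^2u$ and $\nor{f}{H^r}=\nor{\Lambda^rf}{L^2}$. The bracket $(\cdot,\cdot)$ is the scalar product of $L^2(M)$, or the duality that extends it.

\section{Basic properties of $X^{s,b}$ spaces}
\label{secXsb}

Let $\widehat u(\tau)$ be the unitary Fourier transform of $u$ in time, so that $\widehat{Lu}=(\Delta-\tau)\widehat u$. With $\langle x\rangle=(1+x^2)^{1/2}$, the Hilbert space $X^{r,\beta}$ is defined by
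$$\nor{u}{X^{r,\beta}}^2=\nor{e^{-it\Delta}u}{H^\beta(\R,H^r)}^2=\int_\R\nor{\langle\tau-\Delta\rangle^\beta\widehat u(\tau)}{H^r}^2d\tau .$$
The restrictions of its elements to $]0,T[$ form the space $X_T^{r,\beta}$, with the quotient norm. After conjugation by $e^{it\Delta}$, the following statements are standard facts on Sobolev spaces of one variable (see \cite{Ginibre} for the last one).
\begin{enumerate}
\item The embedding $X_T^{r,b}\subset C([0,T],H^r)$ is continuous, and $X_T^{1,b}\subset X_T^{s,b'}$ is compact.
\item Multiplication by $\chi\in C_0^\infty(]0,T[)$ maps $X_T^{r,b}$ into $X^{r,b}$.
\item If $u\in C([0,T],H^r)$ is in $X^{r,b}$ on each interval of a finite subdivision of $[0,T]$, then $u\in X_T^{r,b}$. Its norm is at most the sum of the norms of the pieces, times a constant depending on the subdivision.
\item If $u_0\in H^r$ and $f\in X_T^{r,-b'}$, the solution $u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}f(t')\,dt'$ of $Lu=f$, $u(0)=u_0$ satisfies, with $C$ uniform for bounded $T$,
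\begin{equation}
\label{duhamel}
\nor{u}{X_T^{r,b}}\leq C\nor{u_0}{H^r}+CT^{1-b-b'}\nor{f}{X_T^{r,-b'}} .
\end{equation}
\end{enumerate}
The time reversal $(u,g)(t)\mapsto(\overline u,\overline g)(T-t)$ preserves these spaces and the equation in \eqref{nls}.

Assumption \ref{bil} is used only through the next estimate, proved in Appendix \ref{apptri}.

\begin{lemma}
\label{tri}
There is $b'\in\,]0,1/2[$ such that, for every $r\geq1$, and with $C_r$ uniform for bounded $T$,
$$\nor{u_1\overline{u_2}u_3}{X_T^{r,-b'}}\leq C_r\sum_{j=1}^3\nor{u_j}{X_T^{r,b'}}\prod_{k\neq j}\nor{u_k}{X_T^{s,b'}} .$$
\end{lemma}

\section{Existence of solutions with a source term}

This section recalls the usual Cauchy theory \cite{Bourgain,BGT3}.

\begin{prop}
\label{cauchy}
Let $T>0$, $u_0\in H^1$ and $g\in L^2([0,T],H^1)$, with norms at most $R$. Then \eqref{nls} has a unique solution $u\in X_T^{1,b}$. It satisfies $\nor{u}{X_T^{1,b}}\leq C(T,R)$ and
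\begin{equation}
\label{energy}
E(u(t))-E(u_0)=-\Re\int_0^t(g,\partial_tu)\,dt' .
\end{equation}
If moreover $r\geq1$, $g\in L^2([0,T],H^r)$ and $u(t_0)\in H^r$ for some $t_0\in[0,T]$, then $u\in X_T^{r,b}$.
\end{prop}

\begin{proof}
By \eqref{duhamel} and Lemma \ref{tri}, the Duhamel map is a contraction on a ball of $X_\ell^{1,b}$ for some $\ell=\ell(R)>0$. The same estimate on differences gives uniqueness and continuous dependence on the data. The bound
$$\nor{F(u)}{X_\ell^{r,-b'}}\leq C_r\nor{u}{X_\ell^{1,b}}^2\nor{u}{X_\ell^{r,b}}$$
is linear in the highest norm. So, for data of regularity $H^r$, the Picard iterates stay bounded in $X_\ell^{r,b}$, with $\ell$ depending only on $r$ and $R$.

For data of regularity $H^3$, the derivative of $E(u)$ is
$$\Re(-\Delta u+F(u),\partial_tu)=\Re(i\partial_tu-g,\partial_tu)=-\Re(g,\partial_tu).$$
By approximation, \eqref{energy} holds on $[0,\ell]$ for all data. Since $\partial_tu=i(\Delta u-F(u)-g)$ and $L^{4/3}\subset H^{-1}$,
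$$|\Re(g,\partial_tu)|\leq\nor{g}{H^1}\nor{\Delta u-F(u)}{H^{-1}}\leq C\nor{g}{H^1}(1+E(u)).$$
Gronwall's lemma bounds $\nor{u(t)}{H^1}$ in terms of $T$ and $R$. The local construction can thus be repeated with a fixed step, forward or backward in time, and all the assertions follow by gluing.
\end{proof}

\begin{lemma}
\label{weak}
If $u_{0,n}\rightharpoonup u_0$ in $H^1$ and $g_n\to g$ in $L^2([0,T],H^1)$, then the corresponding solutions satisfy $u_n\to u$ in $X_T^{s,b'}$, and in particular in $L^2([0,T]\times M)$.
\end{lemma}

\begin{proof}
The sequence $u_n$ is bounded in $X_T^{1,b}$, hence in $L^6([0,T]\times M)$. Suppose that a subsequence converges weakly in $X_T^{1,b}$ to some $v$. It converges strongly in $X_T^{s,b'}$, hence in $L^2$, and in $L^3$ by interpolation. Therefore $F(u_n)\to F(v)$ in $L^1$, and $v$ solves \eqref{nls}. By uniqueness, $v=u$.
\end{proof}

\section{Resolvent estimate}

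Let $G_t$ be the geodesic flow on the cosphere bundle $S^*M$. We regard functions on $M$ as functions on $S^*M$. We fix once and for all a nonnegative $a\in C_0^\infty(\omega)$ such that
$$m:=\frac1{T_0}\int_0^{T_0}a^2\circ G_t\,dt>0\quad\textnormal{on }S^*M .$$
Such a function exists. Indeed, by Assumption \ref{gcc}, each point of $S^*M$ has a neighborhood on which $m>0$ for a suitable $a$, and we add finitely many of these functions.

The next estimate is classical. We prove it by averaging along the flow, as is done for damped waves in \cite{Sjostrand}.

\begin{prop}
\label{resolvent}
For each $r\in\R$ there is $C$ such that, for all $\tau\in\R$ and $v\in C^\infty(M)$,
\begin{equation}
\label{res}
\nor{v}{H^r}\leq C\nor{(\Delta-\tau)v}{H^{r-1}}+C\nor{av}{H^r}.
\end{equation}
\end{prop}

\begin{proof}
Put $q=\int_0^{T_0}(1-t/T_0)\,a^2\circ G_t\,dt$. An integration by parts shows that the derivative of $q$ along the flow is $m-a^2$. If $q$ and $m$ are extended as homogeneous functions of degree $0$, this reads
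$$\left\{|\xi|^2,\tfrac12|\xi|^{2r-1}q\right\}=(m-a^2)|\xi|^{2r}.$$
Let $Q$ be a symmetric pseudodifferential operator of order $2r-1$ with principal symbol $\frac12|\xi|^{2r-1}q$. Then $i[-\Delta,Q]+a\Lambda^{2r}a$ has the positive principal symbol $m|\xi|^{2r}$. G{\aa}rding's inequality \cite{Taylor} gives
$$\nor{v}{H^r}^2\leq C|([\Delta,Q]v,v)|+C\nor{av}{H^r}^2+C\nor{v}{H^{r-2}}^2 .$$
With $f=(\Delta-\tau)v$, we have $|([\Delta,Q]v,v)|=|(Qv,f)-(f,Qv)|\leq C\nor{v}{H^r}\nor{f}{H^{r-1}}$. Hence, uniformly in $\tau$,
\begin{equation}
\label{resweak}
\nor{v}{H^r}\leq C\nor{(\Delta-\tau)v}{H^{r-1}}+C\nor{av}{H^r}+C\nor{v}{H^{r-2}}.
\end{equation}

Suppose that \eqref{res} fails. Then there are $v_n$ and $\tau_n$ with $\nor{v_n}{H^r}=1$, $(\Delta-\tau_n)v_n\to0$ in $H^{r-1}$ and $av_n\to0$ in $H^r$. After extraction, $v_n\to v$ in $H^{r-2}$, and $v\neq0$ by \eqref{resweak}. As $\tau_nv_n$ is bounded in $H^{r-2}$, the sequence $\tau_n$ is bounded. So $v$ is an eigenfunction of $\Delta$ and $av=0$. An eigenfunction that vanishes on a nonempty open subset of a connected manifold is zero \cite{Aronszajn}. Since $\{a>0\}$ meets every component of $M$, we get $v=0$, a contradiction.
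\end{proof}

\section{Propagation of regularity}

A function of $X^{r,b}$ which is regular on $\omega$ gains $b$ derivatives on all of $M$. It need not solve any equation.

\begin{prop}
\label{propag}
If $v\in X^{r,b}$ and $av\in L^2(\R,H^{r+b})$, then $v\in L^2(\R,H^{r+b})$.
\end{prop}

\begin{proof}
Fix $\tau$ and write $w=\widehat v(\tau)=w_1+w_2$, where $w_1$ is the projection of $w$ on the eigenvalues $\lambda$ of $-\Delta$ such that $\langle\tau+\lambda\rangle\leq(1+\lambda)^{1/2}$. There are finitely many of them, so $w_1$ is smooth. Comparing the weights on each eigenspace, and using $0<b<1$, we get
$$\nor{(\Delta-\tau)w_1}{H^{r+b-1}}+\nor{w_2}{H^{r+b}}\leq2\nor{\langle\tau-\Delta\rangle^bw}{H^r}.$$
We apply \eqref{res} at the level $r+b$ to $w_1$. Since $aw_1=aw-aw_2$, this yields
$$\nor{w}{H^{r+b}}\leq C\nor{\langle\tau-\Delta\rangle^bw}{H^r}+C\nor{aw}{H^{r+b}}.$$
It remains to square and to integrate in $\tau$.
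\end{proof}

Theorem \ref{main} uses the following corollary only with $\mu=0$.

\begin{corollary}
\label{rigid}
Let $\mu\geq0$, and let $u\in X_T^{1,b}$ solve $Lu=F(u)$. If $\partial_tu=i\mu u$ on $]0,T[\times\omega$, then $u=0$.
\end{corollary}

\begin{proof}
On $\omega$ we have $u(t)=e^{i\mu t}\phi$, where $\phi=u(0)$ satisfies $\Delta\phi=\mu\phi+|\phi|^2\phi\in L^2(\omega)$. Thus $\phi\in H^2_{loc}(\omega)$. As $H^k_{loc}$ is an algebra for $k\geq2$, elliptic regularity gives $\phi\in C^\infty(\omega)$. Hence $au$ is smooth.

Assume that $u\in X_T^{r,b}$ for some $r\geq1$. We apply Proposition \ref{propag} to $\chi(t)u$, with $0\neq\chi\in C_0^\infty(]0,T[)$, and find $t_0$ such that $u(t_0)\in H^{r+b}$. Then $u\in X_T^{r+b,b}$ by Proposition \ref{cauchy}. By induction, $u\in C([0,T],H^r)$ for all $r$, and the equation shows that $u\in C^\infty([0,T]\times M)$.

The function $v=\partial_tu-i\mu u$ solves $Lv=2|u|^2v+u^2\overline v$ and vanishes on $[0,T]\times\omega$. By Assumption \ref{ucp} it is zero, so $\Delta u=\mu u+|u|^2u$ on $M$. Taking the scalar product with $u$ gives $\int_M(|\nabla u|^2+\mu|u|^2+|u|^4)=0$.
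\end{proof}

\section{Decrease of the energy}

\begin{prop}
\label{descent}
Let $E_0,\delta>0$ and $\mathcal K=\{u_0\in H^1:\ E(u_0)\leq E_0,\ \nor{u_0}{L^2}\geq\delta\}$. There are $\eta>0$ and a finite set $\mathcal G\subset C_0^\infty(]0,1[\times\omega)$ with the following property. For each $u_0\in\mathcal K$, there is $g\in\mathcal G$ for which the solution of \eqref{nls} satisfies
$$E(u(1))\leq E(u_0)-\eta .$$
\end{prop}

\begin{proof}
We give $\mathcal K$ the weak topology of $H^1$. It is then a compact metrizable space, because it is bounded, $E$ is weakly lower semicontinuous, and $H^1\subset L^2$ is compact.

For $g\in C_0^\infty(]0,1[\times\omega)$, an integration by parts in \eqref{energy} gives
$$W_g(u_0):=E(u(1))-E(u_0)=\Re\int_0^1(\partial_tg,u)\,dt .$$
By Lemma \ref{weak}, $W_g$ is continuous on $\mathcal K$.

Fix $u_0\in\mathcal K$, and let $u^0$ be the solution without control. As $u_0\neq0$, Corollary \ref{rigid} shows that the distribution $\partial_tu^0$ is not zero on $]0,1[\times\omega$. So there is $h\in C_0^\infty(]0,1[\times\omega)$ with $\int_0^1(\partial_th,u^0)\,dt=-1$. If $u^\eps$ is the solution with control $\eps h$, Lemma \ref{weak} gives
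$$\eps^{-1}W_{\eps h}(u_0)=\Re\int_0^1(\partial_th,u^\eps)\,dt\longrightarrow-1\quad\textnormal{as }\eps\to0^+ .$$
Consequently the open sets $\{W_g<-\eta\}$, indexed by $g$ and $\eta>0$, cover $\mathcal K$. We extract a finite subcover and keep the smallest $\eta$.
\end{proof}

\section{Control of the linear equation}

\subsection{Observability in large time}

\begin{lemma}
\label{obs}
There are $T_1>0$, a real function $\chi\in C_0^\infty(]0,T_1[)$ and $C>0$ such that
$$\nor{\varphi}{H^{-1}}^2\leq C\int_0^{T_1}\chi(t)^2\nor{ae^{it\Delta}\varphi}{H^{-1}}^2dt\quad\textnormal{for all }\varphi\in H^{-1}.$$
\end{lemma}

\begin{proof}
By density we may take $\varphi$ smooth. The function $v=\chi(t)e^{it\Delta}\varphi$ satisfies $Lv=i\chi'e^{it\Delta}\varphi$. We apply \eqref{res} with $r=-1$ to $\widehat v(\tau)$, and the Plancherel theorem gives
$$\nor{\chi}{L^2}\nor{\varphi}{H^{-1}}\leq C\nor{\chi'}{L^2}\nor{\varphi}{H^{-1}}+C\nor{av}{L^2(\R,H^{-1})},$$
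with $C$ independent of $\chi$. Take $\chi(t)=\chi_0(t/T_1)$, where $0\neq\chi_0\in C_0^\infty(]0,1[)$. Then $\nor{\chi'}{L^2}/\nor{\chi}{L^2}=O(1/T_1)$, so the first term on the right is absorbed for $T_1$ large.
\end{proof}

\subsection{Linear control with a source term}

From now on we write $X=X_{T_1}^{1,b}$, $Y=X_{T_1}^{1,-b'}$ and $Z=X_{T_1}^{s,b'}$.

\begin{prop}
\label{linear}
There are bounded linear maps $U:H^1\times Y\to X$ and $\Gamma:H^1\times Y\to C([0,T_1],H^1)$ such that $u=U(u_0,f)$ and $g=\Gamma(u_0,f)$ satisfy
$$Lu=f+g,\qquad u(0)=u_0,\qquad u(T_1)=0,$$
and $g$ has compact support in $]0,T_1[\times\omega$.
\end{prop}

\begin{proof}
We use the duality method (HUM) of J.-L.~Lions. The operator
$$S\varphi=\int_0^{T_1}\chi(t)^2e^{-it\Delta}a\Lambda^{-2}ae^{it\Delta}\varphi\,dt$$
is bounded from $H^{-1}$ to $H^1$, and $(S\varphi,\varphi)\geq c\nor{\varphi}{H^{-1}}^2$ by Lemma \ref{obs}. It is therefore an isomorphism. Let $w\in X$ solve $Lw=f$, $w(0)=u_0$, and put
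$$\varphi=S^{-1}e^{-iT_1\Delta}w(T_1),\qquad g=-i\chi^2a\Lambda^{-2}ae^{it\Delta}\varphi .$$
The solution of $Lu=f+g$, $u(0)=u_0$ satisfies $u(T_1)=w(T_1)-e^{iT_1\Delta}S\varphi=0$. The bounds follow from \eqref{duhamel}.
\end{proof}

\section{Control of the nonlinear equation}

\subsection{Data of small $L^2$ norm}

\begin{prop}
\label{local}
For each $R\geq1$ there is $\delta>0$ with the following property. If $\nor{u_0}{H^1}\leq R$ and $\nor{u_0}{L^2}\leq\delta$, there is $g\in C([0,T_1],H^1)$, of norm at most $CR$ and with compact support in $]0,T_1[\times\omega$, for which the solution of \eqref{nls} satisfies $u(T_1)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{linear}, it suffices to find a fixed point $f$, with $\nor{f}{Y}\leq1$, of the map
$$\Phi(f)=F(U(u_0,f)),$$
and to take $g=\Gamma(u_0,f)$.

Let $0<\eps\leq1$. The operator $U(\cdot,0):H^1\to Z$ is compact, because $X\subset Z$ is compact. A sequence which is bounded in $H^1$ and tends to $0$ in $L^2$ tends weakly to $0$ in $H^1$, so its image tends to $0$ in $Z$. Hence there is $\delta=\delta(R,\eps)$ such that our hypotheses on $u_0$ imply $\nor{U(u_0,0)}{Z}\leq\eps$.

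Let $f,\tilde f$ belong to the closed ball of radius $\eps$ of $Y$, and put $u=U(u_0,f)$ and $\tilde u=U(u_0,\tilde f)$. Both functions have norm at most $CR$ in $X$ and at most $C\eps$ in $Z$, where $C$ is independent of $R$ and $\eps$. We apply Lemma \ref{tri}, with $r=1$, to $F(u)$ and to
$$F(u)-F(\tilde u)=(u-\tilde u)\,\overline u\,u+\tilde u\,\overline{(u-\tilde u)}\,u+\tilde u\,\overline{\tilde u}\,(u-\tilde u).$$
In each resulting term two factors are measured in $Z$, and at least one of them is $u$ or $\tilde u$. Therefore
$$\nor{\Phi(f)}{Y}\leq CR\eps^2,\qquad\|\Phi(f)-\Phi(\tilde f)\|_Y\leq CR\eps\nor{u-\tilde u}{X}\leq C'R\eps\|f-\tilde f\|_Y .$$
If $R\eps$ is small enough, $\Phi$ is a contraction of this ball.
\end{proof}

\subsection{Global control}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_0$ bound $E$ on the ball of radius $R_0$ of $H^1$, and let $R\geq1$ bound the $H^1$ norm on $\{E\leq E_0\}$. Take $\delta$ from Proposition \ref{local}, and then $\mathcal K$, $\eta$ and $\mathcal G$ from Proposition \ref{descent}. All these objects depend only on $R_0$.

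Start from $u_0$. As long as the state is in $\mathcal K$, we apply during one unit of time a control of $\mathcal G$ that lowers the energy by at least $\eta$. Since $E\geq0$, this stops after at most $E_0/\eta$ steps. The state then has energy at most $E_0$ and is not in $\mathcal K$, so its $L^2$ norm is less than $\delta$. Proposition \ref{local} brings it to $0$. We then use the zero control until the time $T_*=E_0/\eta+T_1$.

In the same way, we bring $\overline{u_1}$ to $0$ in time $T_*$. Time reversal turns this trajectory into one from $0$ to $u_1$, which we place on $[T_*,2T_*]$. Set $T=2T_*$.

Each piece of the control vanishes near the ends of its time interval. So the whole control $g$ belongs to $C([0,T],H^1)$, and it is supported in $[0,T]\times\omega$. Its norm is bounded by the largest of $CR$ and the norms of the elements of $\mathcal G$, which depends only on $R_0$. The glued trajectory belongs to $X_T^{1,b}$, so it is the unique solution of \eqref{nls}, and $u(T)=u_1$.
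\end{proof}

\appendix

\section{The trilinear estimate}
\label{apptri}

We follow N.~Burq, P.~G\'erard and N.~Tzvetkov \cite{BGT2}, who interpolate between the bilinear estimate and a crude Sobolev bound. The only change is that our crude bound also handles a large output frequency, so that no lemma on products of eigenfunctions is needed.

\begin{proof}[Proof of Lemma \ref{tri}]
Choose $\theta>0$ such that $s_1:=(1-\theta)s_0+2\theta<s$, and then $b'$ such that $\beta:=1/2-\theta/4<b'<1/2$. Note that $\theta<1/2$, so $b'>1/3$ and $X^{1,b'}\subset L^6(\R\times M)$.

We extend $u_1,u_2,u_3$ to $\R$ by giving each eigenfunction coefficient of $e^{-it\Delta}u_j$ its extension of least $H^{b'}$ norm. This extension realizes the norms of $X_T^{r,b'}$ and $X_T^{s,b'}$ at the same time. By duality, we must bound
$$\left|\int_0^T\!\!\int_Mu_1\overline{u_2}u_3\overline{u_4}\right|$$
by $\nor{u_4}{X^{-r,b'}}$ times the right-hand side of the lemma.

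Split each $u_j$ into the orthogonal pieces $w_j$ defined by
$$\widehat{w_j}(\tau)=\mathbf 1_{[N_j,2N_j[}(\Lambda)\,\mathbf 1_{[K_j,2K_j[}(\langle\tau-\Delta\rangle)\,\widehat{u_j}(\tau),\qquad N_j,K_j\in\{1,2,4,\dots\}.$$
We may assume that $u_4$ has finitely many pieces, and the other three expansions converge in $L^6$. Let $I$ be the absolute value of the integral for four such pieces, and put
$$\kappa=K_1K_2K_3K_4,\qquad P=\prod_{j=1}^4\nor{w_j}{L^2(\R\times M)}.$$
The conjugations will play no role, so it is enough to sum the terms with $N_1\geq N_2,N_3$.

By Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}
\label{superpose}
w_j(t)=\int_{|\sigma|\leq2K_j}e^{it\sigma}e^{it\Delta}f_j(\sigma)\,d\sigma,\qquad\int\nor{f_j(\sigma)}{L^2}d\sigma\leq CK_j^{1/2}\nor{w_j}{L^2(\R\times M)},
\end{equation}
where $f_j(\sigma)$ is localized at the frequency $N_j$. Assumption \ref{bil} and Minkowski's inequality give
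\begin{equation}
\label{good}
I\leq\nor{w_1w_2}{L^2([0,T]\times M)}\nor{w_3w_4}{L^2([0,T]\times M)}\leq C(N_2N_3)^{s_0}\kappa^{1/2}P .
\end{equation}

Now let $k\geq0$ be an integer. At each time, the Leibniz rule and $H^2\subset L^\infty$ yield
$$\nor{w_1\overline{w_2}w_3}{H^k}\leq C_kN_1^k(N_2N_3)^2\prod_{j=1}^3\nor{w_j}{L^2(M)},$$
while $\nor{w_4}{H^{-k}}\leq N_4^{-k}\nor{w_4}{L^2(M)}$. By \eqref{superpose}, $\nor{w_j}{L^\infty L^2}\leq CK_j^{1/2}\nor{w_j}{L^2L^2}$, and hence $\nor{w_j}{L^4L^2}\leq CK_j^{1/4}\nor{w_j}{L^2L^2}$. H\"older's inequality in time gives
\begin{equation}
\label{crude}
I\leq C_k(N_1/N_4)^k(N_2N_3)^2\kappa^{1/4}P .
\end{equation}

The geometric mean of \eqref{good} and \eqref{crude}, with weights $1-\theta$ and $\theta$, is
$$I\leq C_k(N_1/N_4)^{k\theta}(N_2N_3)^{s_1}\kappa^\beta P .$$
We take $k=0$ if $N_4\leq N_1$, and a fixed $k\geq2r/\theta$ otherwise. In both cases,
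\begin{align*}
I\leq{}&C\min\left(\frac{N_1}{N_4},\frac{N_4}{N_1}\right)^r(N_2N_3)^{s_1-s}\kappa^{\beta-b'}\\
&\times\nor{w_1}{X^{r,b'}}\nor{w_2}{X^{s,b'}}\nor{w_3}{X^{s,b'}}\nor{w_4}{X^{-r,b'}}.
\end{align*}
The sums over $K_1,\dots,K_4$, $N_2$ and $N_3$ are bounded by convergent geometric series. Schur's test in $(N_1,N_4)$ then gives the bound $C\nor{u_1}{X^{r,b'}}\nor{u_2}{X^{s,b'}}\nor{u_3}{X^{s,b'}}\nor{u_4}{X^{-r,b'}}$.
\end{proof}

\section{Stabilization}
\label{appstab}

We recover here \cite[Theorem 0.2]{Laurent}. Let $\alpha\in C^\infty(M)$ be real, with $\omega=\{\alpha\neq0\}$, and put $A=\alpha\Lambda^{-2}\alpha$. We consider solutions, belonging to $X_T^{1,b}$ for every $T$, of
\begin{equation}
\label{damped}
i\partial_tu+\Delta u-A\partial_tu=(1+|u|^2)u .
\end{equation}

\begin{theorem}
Under Assumptions \ref{gcc}, \ref{ucp} and \ref{bil}, there is $\gamma>0$ such that, for any $R_0>0$, the solutions of \eqref{damped} with $\nor{u(0)}{H^1}\leq R_0$ satisfy
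$$\nor{u(t)}{H^1}\leq C(R_0)e^{-\gamma t}\nor{u(0)}{H^1},\qquad t\geq0 .$$
\end{theorem}

\begin{proof}
The equation reads $(i-A)\partial_tu=\Lambda^2u+F(u)$. The operator $A$ maps $H^{-1}$ into $H^1$ and is symmetric on $L^2$, so $i-A$ is invertible on $H^{-1}$ by the Fredholm alternative. Hence $\partial_tu$ is continuous with values in $H^{-1}$, and \eqref{energy} applies with $g=u+A\partial_tu$. For $\mathcal E(u)=E(u)+\frac12\nor{u}{L^2}^2$, it gives
$$\mathcal E(u(t))=\mathcal E(u(0))-\int_0^t\nor{\alpha\partial_tu}{H^{-1}}^2dt'.$$
We claim that, for $\mathcal E(u(0))\leq E_0$,
\begin{equation}
\label{claim}
\nor{u(0)}{H^1}\leq C(E_0)\nor{\alpha\partial_tu}{L^2([0,T_1],H^{-1})}.
\end{equation}

If not, there are solutions $u_n$ such that $\rho_n=\nor{u_n(0)}{H^1}$ is positive and bounded, and $\alpha\partial_tu_n=o(\rho_n)$ in $L^2([0,T_1],H^{-1})$. We may assume that $u_n(0)$ converges weakly in $H^1$. The function $v_n=e^{it}u_n$ solves \eqref{nls} with $g_n=e^{it}A\partial_tu_n$, which is $o(\rho_n)$ in $L^2([0,T_1],H^1)$. By Lemma \ref{weak}, $v_n$ converges in $Z$ to a solution of $Lv=F(v)$, and $\partial_tv=iv$ on $]0,T_1[\times\omega$. Corollary \ref{rigid} gives $v=0$.

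Lemma \ref{tri} now shows that $\nor{F(v_n)}{Y}=o(\nor{v_n}{X})$. From \eqref{duhamel} we get first $\nor{v_n}{X}=O(\rho_n)$, and then $v_n-e^{it\Delta}u_n(0)=o(\rho_n)$ in $X$. Moreover, since $L^{6/5}\subset H^{-1}$,
$$\nor{F(u_n)}{L^2H^{-1}}\leq C\nor{v_n}{L^\infty L^6}^2\nor{v_n}{L^2L^2}=o(\rho_n).$$
Multiplying the equation by $\alpha$, we obtain $\alpha\Lambda^2v_n=o(\rho_n)$ in $L^2([0,T_1],H^{-1})$. As $a/\alpha\in C_0^\infty(\omega)$, the same holds for $ae^{it\Delta}\Lambda^2u_n(0)$. This contradicts Lemma \ref{obs}, because $\nor{\Lambda^2u_n(0)}{H^{-1}}=\rho_n$. So \eqref{claim} holds.

On $\{\mathcal E\leq E_0\}$, the quantities $\mathcal E(u)$ and $\nor{u}{H^1}^2$ are comparable. Thus \eqref{claim} gives $\mathcal E(u(T_1))\leq(1-c)\mathcal E(u(0))$ with $c=c(E_0)\in\,]0,1[$, and exponential decay follows by iteration. After a time depending only on $R_0$ we have $\mathcal E\leq1$, and from then on the rate obtained for $E_0=1$ applies.
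\end{proof}

\end{document}
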